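\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\title{Exact results for the thermal FFLO--BCS crossover\\ of trapped one-dimensional fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pairing in thermal states of two-component fermions in a one-dimensional harmonic trap is studied analytically. Exact diagonalization for up to twelve particles has suggested that heating moves the maximum of the pair-momentum distribution, extracted from noise correlations, from a finite value (FFLO) to zero (BCS). It is proven that the maximum ends at zero for all particle numbers and every nonzero interaction strength, and that the distribution acquires a universal shape. In the limit of strong attraction the distribution is found at all temperatures. For three particles the crossover then occurs at $k_BT\approx0.496\,\hbar\omega$. For many particles with imbalance $\Delta N$, the FFLO oscillations of the pair correlation survive precisely below $k_BT_0=\Delta N\hbar\omega/\ln2$, and their wave number is obtained in closed form. Above $T_0$ the distribution is peaked at zero. In highly polarized systems the finite-momentum peak persists at temperatures proportional to the number of particles.
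\end{abstract}

\section{Introduction}
In the theory of Bardeen, Cooper, and Schrieffer (BCS), attracting fermions form pairs at rest~\cite{BCS}. When the two components are unequally populated, the pairs may instead carry a finite momentum, as predicted by Fulde and Ferrell~\cite{FF} and by Larkin and Ovchinnikov~\cite{LO} (FFLO). This mechanism is especially robust in one dimension~\cite{Yang,Orso,Liao}, where the ground-state pair correlation is known to oscillate in space~\cite{LeeGuan,Cui}. Much less is known about how heating removes these oscillations. The Bethe ansatz gives the thermodynamics~\cite{Zhao}, and the Luttinger-liquid description of correlations is restricted to low temperatures. The thermal boundary of the FFLO regime has been estimated with mean-field~\cite{Liu} and Monte Carlo~\cite{Wolak} calculations.

In small trapped systems, pairing can be read from the noise correlation of momenta~\cite{Altman,Luscher,PS2020}, which is now measurable atom by atom~\cite{Holten}. P\k{e}cak and Sowi\'nski~\cite{PS} computed this quantity at finite temperature by exact diagonalization. They concluded that imbalanced systems cross over from FFLO to BCS pairing when heated, and they drew an approximate boundary from systems of at most twelve particles at one interaction strength. They also expected a many-body limit to emerge when the results are plotted against polarization and temperature.

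In this work, we treat the same model and observable analytically, with no restriction on the number of particles. First, we prove that the zero-momentum maximum always wins at high temperature. Next, starting from the known eigenstates at strong attraction~\cite{Backert}, we obtain the pair-momentum distribution of that limit at any temperature. We use it to solve the three-particle crossover and to derive an exact boundary of the FFLO regime in the many-body limit. To our knowledge, such a boundary has not been given before.

\section{The system studied}
We consider $N_\uparrow\ge N_\downarrow\ge1$ fermions of mass $m$ in a trap of frequency $\omega$. In units where $\hbar=m=\omega=k_B=1$, the Hamiltonian is
\begin{equation}\label{H}
\hat{\cal H}=\sum_{\sigma}\sum_{i=1}^{N_\sigma}\frac{\hat p_{i\sigma}^2+x_{i\sigma}^2}{2}+g\sum_{i,j}\delta(x_{i\uparrow}-x_{j\downarrow}).
\end{equation}
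We write $N=N_\uparrow+N_\downarrow$, $\Delta N=N_\uparrow-N_\downarrow$, and $\mathrm P=\Delta N/N$. As in~\cite{PS}, averages $\langle\,\cdot\,\rangle_T$ are taken in the canonical state of temperature $T=1/\beta$, with both particle numbers fixed.

\section{Two-body correlation and pairing}
Let $\hat n_\sigma(p)$ be the momentum density, normalized to $N_\sigma$. The noise correlation and the distribution of the net momentum of pairs are~\cite{PS}
\begin{align}
{\cal G}_T(p_1,p_2)&=\langle\hat n_\uparrow(p_1)\hat n_\downarrow(p_2)\rangle_T-\langle\hat n_\uparrow(p_1)\rangle_T\langle\hat n_\downarrow(p_2)\rangle_T,\\
{\cal Q}_T(q)&=\int dp_1dp_2\,{\cal G}_T(p_1,p_2)\,{\cal F}(p_1+p_2+q),
\end{align}
where ${\cal F}$ is a Gaussian filter of width $\kappa$ and unit area. We call the state \emph{BCS-like} if $q=0$ is the only global maximum of ${\cal Q}_T$. We call it \emph{FFLO-like} if ${\cal Q}_T(q_0)>{\cal Q}_T(0)$ for some $q_0$. The crossover temperature $T_C$ of~\cite{PS} marks a drop of the difference ${\cal Q}_T(q_0)-{\cal Q}_T(0)$ by ten percent. Any temperature at which the state is BCS-like is therefore an upper bound on $T_C$.

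It is convenient to work with the Fourier transform. The operator $\hat D_\sigma(s)=\sum_ie^{is\hat p_{i\sigma}}$ moves one particle by a distance $s$, and
\begin{align}
\chi_T(s)&=\langle\hat D_\uparrow(s)\hat D_\downarrow(s)\rangle_T-\langle\hat D_\uparrow(s)\rangle_T\langle\hat D_\downarrow(s)\rangle_T,\label{chi}\\
{\cal Q}_T(q)&=\frac1{2\pi}\int ds\,\chi_T(s)\,e^{-\kappa^2s^2/2}\cos qs .\label{Q}
\end{align}
By reflection symmetry, $\chi_T$ is real and even.

We will repeatedly use a simple \emph{positivity criterion}. Let $\|h\|=\int ds\,(1+s^2)|h(s)|$. If $h\ge0$ and $0<\|h\|<\infty$, then for some $\epsilon>0$ and all $q$
\begin{equation}\label{crit}
\int ds\,h(s)(1-\cos qs)\ge\epsilon\min(1,q^2).
\end{equation}
Indeed, the left side divided by $\min(1,q^2)$ is continuous and positive, with positive limits at zero and at infinity. Since $1-\cos qs\le2(1+s^2)\min(1,q^2)$, every function within distance $\epsilon/4$ of $h$ obeys \eqref{crit} with $\epsilon/2$. Thus the state is BCS-like whenever the filtered and suitably rescaled $\chi_T$ is close enough to such an $h$.

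\section{High-temperature limit}\label{sec:hot}
Let us fix arbitrary $N_\uparrow$, $N_\downarrow$, $\kappa\geq0$, and $g\ne0$. In Appendix~\ref{AppA} we prove that, as $T\to\infty$,
\begin{equation}\label{hotchi}
\chi_T\big(y/\sqrt T\big)=\frac{N_\uparrow N_\downarrow g^2}{T^2}\Big[\varphi(y)+O\big(T^{-1/2}e^{-y^2/4N}\big)\Big],
\qquad
\varphi(y)=\frac{e^{-y^2}}{\pi}\int_0^\infty d\zeta\,\frac{1-e^{-y^2\zeta^2/4}}{(1+\zeta^2)^2},
\end{equation}
uniformly in $y$. Inserting this into \eqref{Q}, we find, uniformly in $q$,
\begin{align}
{\cal Q}_T(q)&=\frac{N_\uparrow N_\downarrow g^2}{T^{5/2}}\Big[\Phi\big(q/\sqrt T\big)+O(T^{-1/2})\Big],\label{hotQ}\\
\Phi(k)&=\frac1{2\pi^{3/2}}\int_0^\infty\frac{d\zeta}{(1+\zeta^2)^2}\left[e^{-k^2/4}-\frac{2\,e^{-k^2/(4+\zeta^2)}}{\sqrt{4+\zeta^2}}\right].
\end{align}
The function $\varphi$ is positive for $y\neq0$. The remainder in \eqref{hotchi} and the effect of the filter both vanish in the norm $\|\cdot\|$ taken in the variable $y$, so the positivity criterion applies. \emph{For all particle numbers and every $g\ne0$, there is a finite temperature above which the system is BCS-like.}

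This includes the large imbalances for which the numerical results of~\cite{PS} left the final stage of the crossover unclear. Note, however, that the leading term in \eqref{hotQ} is even in $g$. A hot repulsive mixture has the same peak, so a zero-momentum maximum in this regime is not by itself evidence of Cooper pairs.

\section{Strongly attractive systems}\label{sec:strong}
To follow the whole crossover, we now let $g\to-\infty$ at fixed particle numbers and temperature. We use the description of this limit derived by Backert \emph{et al.}~\cite{Backert} from exact few-body scattering. Each $\downarrow$ particle is bound in a dimer of mass $2$, size of order $1/|g|$, and binding energy $g^2/4$. States with a broken dimer drop out of the thermal ensemble. The dimers are impenetrable bosons, and they pass through unpaired fermions with a phase shift $\pi$. In terms of the dimer positions $R_a$ and the positions $x_j$ of the $\Delta N$ unpaired fermions, the eigenstates are
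\begin{equation}\label{map}
\psi=\psi_d(R_1,\ldots,R_{N_\downarrow})\,\psi_f(x_1,\ldots,x_{\Delta N})\prod_{a<b}\mathrm{sgn}(R_a-R_b)\prod_{a,j}\mathrm{sgn}(R_a-x_j).
\end{equation}
Here $\psi_d$ and $\psi_f$ are Slater determinants of oscillator orbitals for the masses $2$ and $1$. Apart from the binding energy, the energy is the sum of the orbital energies. We take this description as given, and all our strong-attraction results refer to it.

Let us evaluate \eqref{chi} at a fixed $s\ne0$. A displaced configuration overlaps with the original state only if the displaced $\downarrow$ particle again lies within a distance of order $1/|g|$ from an $\uparrow$ particle. This happens when its own partner is displaced with it. Otherwise, two of the coordinates in \eqref{map} must differ by $0$ or $\pm s$ to that accuracy, and the probability of this tends to zero. Overlaps between different assignments of particles to dimers vanish for the same reason. Hence $\langle\hat D_\downarrow\rangle_T\to0$, and $\hat D_\uparrow\hat D_\downarrow$ reduces to the translation of one whole dimer.

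When a dimer moves from $x$ to $x'$, the last product in \eqref{map} changes sign once for each unpaired fermion in between. Since the energies add, the thermal average factorizes:
\begin{equation}\label{fact}
\chi_T(s)\to\int dx\,{\cal C}(x,x+s),\qquad {\cal C}(x,x')=\rho(x,x')\,\Pi(x,x'),\qquad \Pi(x,x')=\big\langle(-1)^{\hat N_f(x,x')}\big\rangle_T .
\end{equation}
The pair correlation ${\cal C}$ is the one-dimer density matrix. The factor $\rho$ is the thermal density matrix of $N_\downarrow$ impenetrable bosons~\cite{Girardeau,Lenard}. It is non-negative, because the bosonic path integral has positive weights. The operator $\hat N_f(x,x')$ counts the particles between $x$ and $x'$ in an ideal gas of $\Delta N$ fermions. The sign of the pair correlation is thus decided by the unpaired fermions alone.

For $\kappa>0$, the bound $|\chi_T|\le2N_\uparrow N_\downarrow$ shows that the filtered function converges in the norm $\|\cdot\|$. Both inequality \eqref{crit} and the FFLO-like property therefore carry over from the limit to sufficiently strong finite attraction.

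\section{Three-particle system}
For $(N_\uparrow,N_\downarrow)=(2,1)$, formula \eqref{fact} is elementary. Put $c=\coth(1/2T)$. The matrix $\rho(R-s/2,R+s/2)$ equals $e^{-cs^2/2}$ times a normalized Gaussian in $R$ of variance $c/4$. The position of the unpaired fermion is an independent Gaussian of variance $c/2$. It lies within $|s|/2$ of $R$ with probability $\mathrm{erf}(|s|/\sqrt{6c})$, so
\begin{equation}
\chi_T(s)=e^{-cs^2/2}\Big[1-2\,\mathrm{erf}\big(|s|/\sqrt{6c}\big)\Big].
\end{equation}
Consequently, ${\cal Q}_T(q)$ is a positive multiple of
\begin{equation}
F(k)=\int_0^\infty du\,e^{-u^2}\big[1-2\,\mathrm{erf}(au)\big]\cos ku,\qquad
k=q\sqrt{\frac{2}{c+\kappa^2}},\qquad a=\frac1{\sqrt{3c(c+\kappa^2)}}.
\end{equation}
The function $h(u)=e^{-u^2}[1-2\,\mathrm{erf}(au)]$ satisfies $h'+2uh=-(4a/\sqrt\pi)e^{-(1+a^2)u^2}$. Multiplying by $\sin ku$ and integrating, we get
\begin{equation}
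2F'=k(W-F),\qquad W(k)=\frac{2a}{\sqrt\pi(1+a^2)}\int_0^1dv\,\exp\left[-\frac{k^2(1-v^2)}{4(1+a^2)}\right].
\end{equation}
For $k>0$, the difference $Y=W-F$ has the sign of $F'$ and obeys $(e^{k^2/4}Y)'=e^{k^2/4}W'<0$. It can therefore change sign only once, from positive to negative. With $a=\tan\theta$, where $\theta\le\pi/6$, the initial values are
\begin{equation}
\sqrt\pi\,F(0)=\frac\pi2-2\theta>0,\qquad \sqrt\pi\,Y(0)=2\theta+\sin2\theta-\frac\pi2 .
\end{equation}
If $Y(0)\le0$, then $F$ is strictly decreasing. If $Y(0)>0$, then $F$ first grows and, since it vanishes at infinity, has exactly one maximum at positive $k$.

The value $Y(0)$ decreases with temperature. It vanishes when $d=\pi/2-2\theta$ solves $d=\cos d$, that is, for $d=0.739085\ldots$ Thus \emph{the system is FFLO-like for $T<T_*$ and BCS-like for $T\ge T_*$}, where $c_*=\coth(1/2T_*)$ is fixed by
\begin{equation}\label{T3}
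3c_*(c_*+\kappa^2)=\frac{1+\sin d}{1-\sin d}.
\end{equation}
A solution exists for any filter with $\kappa^2<0.7$. For a narrow filter, $c_*\approx1.3074$ and $k_BT_*\approx0.496\,\hbar\omega$.

\section{Many-body phase diagram}\label{sec:diagram}
We now let $N\to\infty$ in \eqref{fact}, at fixed $\mathrm P\in(0,1)$ and fixed $t=T/N>0$. We set $x=\sqrt NX$. From here on, separations $s$ are measured in units of $1/\sqrt N$ and momenta in units of $\sqrt N$. The filter has width $\kappa=\kappa_0\sqrt N$ with any fixed $\kappa_0>0$, so the resolution is an arbitrarily small fraction of the Fermi momentum.

Dimers and unpaired fermions ($\alpha=d,f$) have masses $m_d=2$, $m_f=1$ and fractions $\nu_d=(1-\mathrm P)/2$, $\nu_f=\mathrm P$. Their local Fermi functions are
\begin{equation}\label{fermi}
f_\alpha(k,X)=\left[1+\exp\frac{k^2/2m_\alpha+m_\alpha X^2/2-\mu_\alpha}{t}\right]^{-1},\qquad \mu_\alpha=t\ln\big(e^{\nu_\alpha/t}-1\big),
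\end{equation}
where $\mu_\alpha$ follows from $\int dX\,dk\,f_\alpha/2\pi=\nu_\alpha$. Let $K_\alpha$ be the operator on $L^2(0,s)$ with kernel
\begin{equation}\label{kernel}
K_\alpha(r-r')=\int\frac{dk}{2\pi}f_\alpha(k,X)\,e^{ik(r-r')}.
\end{equation}
In Appendix~\ref{AppB} we show that, in the canonical ensemble, $\Pi$ and $\rho/\sqrt N$ converge to
\begin{align}
\Pi_\infty(s,X)&=\det(1-2K_f),\label{Pi}\\
\rho_\infty(s,X)&=K_d(s)\det(1-2K_d)+2\big\langle K_d(\cdot)\big|\,\mathrm{adj}(1-2K_d)\,\big|K_d(\cdot-s)\big\rangle,\label{rho}
\end{align}
and that $\chi_T/N\to\chi_\infty(s)=\int dX\,\rho_\infty\Pi_\infty$. Equation \eqref{rho} is Lenard's formula~\cite{Lenard}, with $\mathrm{adj}\,A=A^{-1}\det A$ extended by continuity. Both functions are analytic in $s$, because the kernels are entire. In particular, $\rho_\infty$ is non-negative and has at most isolated zeros. The pair correlation therefore changes sign exactly where $\Pi_\infty$ does.

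\subsection*{Boundary of the FFLO oscillations}
Let us write $\Pi_\infty=\prod_j(1-2\lambda_j)$, where $\lambda_j(s)$ are the eigenvalues of $K_f$. They vanish at $s=0$ and are continuous. By the min-max principle, they do not decrease with $s$.

If $2\mu_f\le X^2$, then $f_f<1/2$ for all $k\ne0$. Every eigenvalue stays below $1/2$, and $\Pi_\infty>0$ at all distances.

If $2\mu_f>X^2$, then $f_f>1/2$ exactly for $|k|<k_0$, where $k_0=\sqrt{2\mu_f-X^2}$. The theorem of Kac, Murdock, and Szeg\H{o}~\cite{KMS} states that the number of eigenvalues above $1/2$ is asymptotic to $s/2\pi$ times the length of this momentum interval. It is therefore $k_0s/\pi+o(s)$.

To conclude that $\Pi_\infty$ changes sign this many times, we must exclude that two eigenvalues cross $1/2$ together. We adapt an argument known for Toeplitz matrices~\cite{Trench}. If the eigenvalue $1/2$ were degenerate, there would be a real, smooth, nonzero function $\phi=2K_f\phi$ with $\phi(0)=0$. Differentiating and integrating by parts gives
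\begin{equation}
\phi'(r)=2(K_f\phi')(r)-2K_f(r-s)\,\phi(s).
\end{equation}
The scalar product with $\phi$ yields $\langle\phi|\phi'\rangle=\langle\phi|\phi'\rangle-\phi(s)^2$. Hence $\phi(s)=0$ and $\phi'=2K_f\phi'$. Let $\tilde\phi$ be the Fourier transform of $\phi$ extended by zero. Since $\phi$ vanishes at both ends, the transform of $\phi'$ is $ik\tilde\phi$. The two eigenvalue equations give $\int dk\,(2f_f-1)|\tilde\phi|^2=0$ and $\int dk\,(2f_f-1)k^2|\tilde\phi|^2=0$, so
\begin{equation}
\int dk\,(2f_f-1)(k_0^2-k^2)\,|\tilde\phi(k)|^2=0 .
\end{equation}
The weight is positive for $k\ne\pm k_0$, which forces $\phi=0$, a contradiction. The zeros of $\Pi_\infty$ are isolated by analyticity, and at each of them exactly one eigenvalue passes through $1/2$. The pair correlation thus has infinitely many nodes, with mean spacing $\pi/k_0$.

An oscillating region exists if and only if $\mu_f>0$, that is, $e^{\mathrm P/t}>2$. Restoring units, we arrive at the main result. \emph{In the strongly attractive many-body limit, at any polarization, the pair correlation has FFLO oscillations if and only if $T<T_0$, where}
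\begin{equation}\label{T0}
k_BT_0=\frac{\Delta N\,\hbar\omega}{\ln2}.
\end{equation}
The oscillations are confined to the core $|x|<q_*/m\omega$. At the trap center their wave number is $q_*/\hbar$, with
\begin{equation}\label{qstar}
q_*(T)=\Big[2mk_BT\ln\big(e^{\Delta N\hbar\omega/k_BT}-1\big)\Big]^{1/2}.
\end{equation}
This momentum starts from $\sqrt{2m\hbar\omega\Delta N}$ and vanishes as $[4\ln2\;mk_B(T_0-T)]^{1/2}$.

The free energy is that of two ideal gases and is smooth at $T_0$. The boundary \eqref{T0} is therefore a disorder line, of the kind known from the XY chain~\cite{BM}, which agrees with the crossover character observed in~\cite{Wolak,PS}. A related change of asymptotics at zero chemical potential is known for impenetrable bosons~\cite{KBI}.

\subsection*{Position of the maximum}
Let us return to the noise correlation. For $T\ge T_0$ we have $\Pi_\infty>0$ everywhere, so $\chi_\infty\ge0$, with $\chi_\infty(0^+)=\nu_d$. By \eqref{fact}, $|\chi_T|/N\le1$, and the filtered functions converge in the norm $\|\cdot\|$. The positivity criterion shows that \emph{for every $t\ge\mathrm P/\ln2$ and every resolution $\kappa_0$, all sufficiently large systems are BCS-like.}

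Below $T_0$ the oscillations may be too strongly damped to produce a maximum at finite momentum. We show that, at large polarization, such a maximum still exists at temperatures of order $N$. Let $\mathrm P\to1$ at fixed $t\le1$. The dimers become classical, the first term of \eqref{rho} dominates, and
\begin{equation}\label{classical}
\rho_\infty(s,X)/\nu_d\to(\pi t)^{-1/2}e^{-X^2/t}e^{-ts^2}.
\end{equation}
The bound $\rho_\infty\le K_d(0)$ allows us to take this limit under the integrals.

Let $S(k_Fs)$ be the determinant \eqref{Pi} for a sharp Fermi sea $|k|<k_F$. All operators $1-2K$ considered here are contractions. On contractions the determinant is Lipschitz with constant one in the trace norm, since $\mathrm{adj}$ has operator norm at most one. At $\mathrm P=1$ this gives
\begin{equation}
\big|\Pi_\infty(s,X)-S(\sqrt2s)\big|\le\frac s\pi\int dk\,\big|f_f(k,X)-\Theta(2-k^2)\big|\le Cs\,(t+X^2),
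\end{equation}
where $\Theta$ is the step function and $C$ is a numerical constant. The mean of $X^2$ in \eqref{classical} is $t/2$. With $\eta^2=\kappa_0^2+2t$, we obtain
\begin{equation}\label{pol}
\frac{{\cal Q}_T}{\nu_d\sqrt N}\to\frac1\pi\int_0^\infty ds\,S(\sqrt2s)\,e^{-\eta^2s^2/2}\cos qs+O(t/\eta^2),
\end{equation}
uniformly in $q$. The remainder is bounded, because $t/\eta^2\le1/2$.

We now use the two-branch Fisher--Hartwig formula
\begin{equation}\label{FH}
S(u)=A\,u^{-1/2}\cos u+o(u^{-1/2}),\qquad A>0,\quad u\to\infty .
\end{equation}
It is discussed in~\cite{IAC}, and it is the scaling limit of the uniform Toeplitz asymptotics of Claeys and Krasovsky~\cite{CK}. As $\eta\to0$, the integral in \eqref{pol} is then a positive multiple of
\begin{equation}
\eta^{-1/2}\left[J\Big(\frac{q-\sqrt2}\eta\Big)+J\Big(\frac{q+\sqrt2}\eta\Big)+o(1)\right],\qquad J(y)=\int_0^\infty\frac{dv}{\sqrt v}\,e^{-v^2/2}\cos yv ,
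\end{equation}
again uniformly in $q$. Since $J(0)>0$ and $J$ vanishes at infinity, the global maxima approach $q=\pm\sqrt2$.

Hence there is a numerical constant $\eta_0>0$ with the following property. \emph{If $\kappa_0^2+2t<\eta_0^2$ and $\mathrm P$ is close enough to one, all sufficiently large systems are FFLO-like.} These systems are BCS-like at $T_0$, so their maximum returns to zero at a temperature of order $N\hbar\omega/k_B$. At strong attraction, the many-body diagram anticipated in~\cite{PS} thus exists, with the temperature measured in units of $N\hbar\omega/k_B$.

\section{Conclusions}
We have proven that heating a trapped two-component Fermi mixture always brings the maximum of the pair-momentum distribution to zero. This holds for all particle numbers and all nonzero interactions, and the limiting profile \eqref{hotQ} is universal.

At strong attraction, the sign of the pair correlation is the sign of the mean parity of the unpaired fermions. This gives the exact three-particle crossover temperature \eqref{T3}. For large systems it gives the boundary \eqref{T0} and the pair momentum \eqref{qstar}, neither of which involves an arbitrary threshold. The linear growth of $T_0$ with the imbalance agrees with the trend of the Monte Carlo data~\cite{Wolak}.

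The many-body results take the limit $g\to-\infty$ first, and we have not determined the boundary at intermediate attraction. Moreover, $T_0$ is exact for the spatial oscillations but is only an upper bound for the finite-momentum maximum. A lower bound of the same order has been obtained only near full polarization.

\appendix
\section{The high-temperature expansion}\label{AppA}
Let $Z(u,v)=\mathrm{Tr}\,[\hat{\cal A}\,e^{-\beta\hat{\cal H}}e^{iu\hat p_{1\uparrow}+iv\hat p_{1\downarrow}}]$, where $\hat{\cal A}$ antisymmetrizes each component. Put $z=N_\uparrow!N_\downarrow!\,\beta^NZ$. Then
\begin{equation}\label{A1}
\chi_T(s)=N_\uparrow N_\downarrow\,\frac{z(s,s)z(0,0)-z(s,0)z(0,s)}{z(0,0)^2}.
\end{equation}
The Feynman--Kac formula expresses $z$ as a sum over permutations $\pi$ of particles within the components. A cycle $c$ of length $l_c$ is a Brownian path of duration $l_c\beta$ whose ends differ by $u_c$. Here $u_c=u$ or $v$ for the cycles containing $1\!\uparrow$ or $1\!\downarrow$, and $u_c=0$ otherwise.

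Following Feynman's centroid method, we write the path as $X_c+b_c(\tau)$, where $b_c$ has zero time average. The trap contributes $l_c\beta X_c^2/2+\frac12\int b_c^2\,d\tau$ to the action. Therefore
\begin{equation}\label{A2}
z(u,v)=\sum_\pi\mathrm{sgn}(\pi)\,\beta^N\prod_c\frac{e^{-u_c^2/2l_c\beta}}{l_c\beta}\;\mathbb E_\pi\big[e^{-B-gL}\big],
\end{equation}
with $B=\frac12\sum_c\int b_c^2\,d\tau$, $L=\sum_{ij}L_{ij}$, and $L_{ij}=\int_0^\beta d\tau\,\delta(x_{i\uparrow}-x_{j\downarrow})$. Under $\mathbb E_\pi$, the $X_c$ are Gaussians of variance $1/l_c\beta$ and the $b_c$ are free bridges with their time averages subtracted. All of them are independent.

\paragraph{Moments of the interaction.}
Let $b_i$, $b_j$ be the segments belonging to particles $i\!\uparrow$, $j\!\downarrow$, and let $\ell(r)=\int_0^\beta d\tau\,\delta(b_i-b_j-r)$. Then $L_{ij}$ is $\ell$ evaluated at the difference of two centroids, whose probability density is at most $C\sqrt\beta$. In this appendix, constants depend only on $N$ and $g$, and $\beta\le1$.

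Given its total displacement $w$, the process $b_i-b_j$ is, up to a constant shift, a bridge with variance $2$ per unit time. Define $m_k(w)=\mathbb E\int dr\,\ell(r)^k$. This is $k!$ times the integral, over ordered times, of the density for the $k-1$ successive increments to vanish. The increments are Gaussian, with covariance independent of $w$ and mean proportional to $w$. Hence
\begin{equation}\label{A3}
m_k(w)\le m_k(0)=(k-1)!\,\beta\sqrt{4\pi\beta}\int_{\delta_1+\dots+\delta_k=\beta}\frac{d^{k-1}\delta}{\prod_n\sqrt{4\pi\delta_n}}=\Gamma\Big(\frac{k+1}2\Big)\beta^{(k+1)/2},
\end{equation}
where $\delta_n>0$ are the cyclic gaps between the times. Clearly $m_1=\beta$. An increment over the time $\vartheta\beta$ has mean $\vartheta w$ and variance $2\beta\vartheta(1-\vartheta)$, so
\begin{equation}\label{A4}
m_2(w)=\frac{\beta^{3/2}}{\sqrt\pi}\int_0^1d\vartheta\sqrt{\frac{1-\vartheta}\vartheta}\,e^{-\frac{w^2\vartheta}{4\beta(1-\vartheta)}}
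=\frac{2\beta^{3/2}}{\sqrt\pi}\int_0^\infty d\zeta\,\frac{e^{-w^2\zeta^2/4\beta}}{(1+\zeta^2)^2}.
\end{equation}
Equation \eqref{A3} and Minkowski's inequality give, for all $\pi$, $u$, $v$, and $k\ge1$,
\begin{equation}\label{A5}
\mathbb E_\pi L^k\le C(N_\uparrow N_\downarrow)^k\,\Gamma\Big(\frac{k+1}2\Big)\beta^{1+k/2}.
\end{equation}
The series for $e^{-gL}$ thus converges absolutely. For $k\geq1$, its terms of order $k$ and higher sum to $O(\beta^{1+k/2})$.

\paragraph{Separation of the leading terms.}
We write ${\cal O}(\beta^a)$ for a quantity bounded by $C\beta^ae^{-(u^2+v^2)/4N\beta}$. Polynomials in $u^2/\beta$ and $v^2/\beta$ are absorbed by the Gaussians in \eqref{A2}. Let $\gamma(u)=e^{-u^2/2\beta}$, and split $z=z_0+z_1$, where $z_0$ is the value at $g=0$.

Every permutation other than the identity carries at least one power of $\beta$, and $B$ has root mean square of order $\beta^2$. Hence $z_0=\gamma(u)\gamma(v)+{\cal O}(\beta)$. By \eqref{A5}, these permutations contribute ${\cal O}(\beta^{5/2})$ to $z_1$. In the identity term of $z_1$ we make four replacements.
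\begin{enumerate}
\item We replace $e^{-B}$ by one. By the Cauchy--Schwarz inequality and \eqref{A5}, the error is ${\cal O}(\beta^3)$.
\item We drop the third and higher powers of $L$, with error ${\cal O}(\beta^{5/2})$.
\item We drop the products $L_{ij}L_{i'j'}$ of distinct pairs. The two centroid differences have joint density at most $C\beta$, and each $\ell$ integrates to $\beta$. The error is ${\cal O}(\beta^3)$.
\item We replace the density $\sqrt{\beta/4\pi}\,e^{-\beta r^2/4}$ of a centroid difference by its value at zero. On the support of $\ell$ we have $|r|\le\max|b_i-b_j|$, which is of order $\sqrt\beta$ in every moment. The error is ${\cal O}(\beta^{7/2})$. For the quadratic term we use Cauchy--Schwarz together with $(\int\ell^2)^2\le\beta\int\ell^3$.
\end{enumerate}
What remains is
\begin{equation}\label{A6}
z_1=\gamma(u)\gamma(v)\sum_{ij}U(u\delta_{i1}-v\delta_{j1})+{\cal O}(\beta^{5/2}),\qquad U(w)=\sqrt{\frac\beta{4\pi}}\Big[-g\beta+\frac{g^2}2m_2(w)\Big].
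\end{equation}

We insert this into \eqref{A1}. The terms containing only $z_0$ cancel exactly, because $z_0$ is a product of a function of $u$ and a function of $v$. The terms quadratic in $z_1$ are ${\cal O}(\beta^3)$. In the mixed terms we may replace $z_0$ by $\gamma\gamma$, with error ${\cal O}(\beta^{5/2})$. Every summand of \eqref{A6} that depends on at most one of $u$ and $v$ then cancels, and only $i=j=1$ survives. Since $z(0,0)=1+O(\beta)$, we find
\begin{equation}
\chi_T(s)=2N_\uparrow N_\downarrow\,e^{-s^2/\beta}\big[U(0)-U(s)\big]+O\big(\beta^{5/2}e^{-s^2/4N\beta}\big).
\end{equation}
Together with \eqref{A4}, this is \eqref{hotchi}.

\section{The many-body limit}\label{AppB}
Local limits of trapped ideal fermions were studied in~\cite{Dean,LW}. We give a direct argument that also covers $\rho$ and $\Pi$ at fixed particle numbers.

The canonical state of either species is a mixture of Slater determinants with occupations $n_j\in\{0,1\}$ of the orbitals $\phi_j$. For a single determinant, \eqref{Pi} and \eqref{rho} hold exactly with the kernel $K_{\bf n}(x,x')=\sum_jn_j\phi_j(x)\phi_j(x')$~\cite{Lenard}. The occupations are distributed as independent grand-canonical variables conditioned on their sum. We choose the fugacity $\xi$ so that the mean of this sum equals the required particle number. Then $\xi\to e^{\mu_\alpha/t}$.

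Consider first the unconditioned mean $\bar K$ of $K_{\bf n}$. It is the kernel of $\xi M/(1+\xi M)$, where $M$ is the one-particle Boltzmann operator. Take $x=\sqrt NX+r/\sqrt N$ and $x'=\sqrt NX+r'/\sqrt N$. By Mehler's formula, the kernel of each power $M^l$, divided by $\sqrt N$, converges locally uniformly to \eqref{kernel} with the corresponding Boltzmann factor in place of $f_\alpha$. Approximating $\xi/(1+\xi y)$ on $[0,1]$ by a polynomial to accuracy $\epsilon$ changes $\bar K$ by at most $\epsilon\sqrt{M(x,x)M(x',x')}\le C\epsilon\sqrt N$. Hence $\bar K/\sqrt N\to K_\alpha$ locally uniformly.

Next, Hermite functions are uniformly bounded. Thus $K_{\bf n}(x,x')$ is a sum of independent bounded variables with total variance at most $C\bar K(x,x)\le C'\sqrt N$. Bernstein's inequality gives
\begin{equation}
\mathrm{Prob}\big(|K_{\bf n}(x,x')-\bar K(x,x')|>\epsilon\sqrt N\big)\le2\exp\big[-\min(\epsilon,\epsilon^2)\sqrt N/C\big].
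\end{equation}
The total particle number has variance of order $N$. By the local limit theorem for sums of independent Bernoulli variables, it equals its mean with probability of order $N^{-1/2}$. Conditioning therefore multiplies the bound by at most $C\sqrt N$. It follows that in the canonical state $K_{\bf n}/\sqrt N\to K_\alpha$ in mean square, uniformly for $r,r'\in[0,s]$.

The rescaled operators on $(0,s)$ then converge in probability in the Hilbert--Schmidt norm, and their traces converge too. Being positive, they converge in the trace norm. The boundary values and vectors in \eqref{rho} also converge, and \eqref{Pi} and \eqref{rho} are continuous in these data. For each determinant we have $|\Pi|\le1$ and $|\rho(x,x')|\le[K_{\bf n}(x,x)+K_{\bf n}(x',x')]/2$. These bounds give uniform integrability, so the thermal averages converge to \eqref{Pi} and \eqref{rho}.

Finally, $|\rho\,\Pi|$ is bounded by the mean of the dimer densities at the two points. After rescaling, these densities converge pointwise to $K_d(0)$, and their integrals converge to $\int dX\,K_d(0)=\nu_d$. The generalized dominated convergence theorem allows the integration over $X$, which gives $\chi_T/N\to\chi_\infty$.

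\end{document}
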